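\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}

\begin{document}
\title{A short solution of the odd cover problem for complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract:}
The odd cover problem of Babai and Frankl asks for the least number $b_2(n)$ of complete bipartite graphs that cover every edge of $K_n$ an odd number of times. Huang, Yang and Chen recently completed its solution by showing that $b_2(2k)=k$ exactly when $k\equiv0,1\pmod 4$ and $k\ne5$. Their proof combines a Gauss sum, a deletion argument, three earlier constructions and a computer calculation. In this paper, we give a short self-contained proof. One double count excludes $k\equiv2,3\pmod4$, a few lines exclude $k=5$, and the covers are read off from two explicit matrices. We also recover the value of $b_2(n)$, and of its analogue for complete $3$-graphs, for all $n$.
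\end{quote}

\section{Introduction}

A \emph{biclique} $(X,Y)$ is the complete bipartite graph with disjoint parts $X$ and $Y$. We allow a part to be empty. Graham and Pollak~\cite{GP} proved that the edges of $K_n$ cannot be partitioned into fewer than $n-1$ bicliques. Babai and Frankl~\cite{BF} raised the corresponding question modulo $2$. An \emph{odd cover} of $K_n$ is a family of bicliques on its vertices such that each edge lies in an odd number of them, and $b_2(n)$ is the least size of such a family.

A rank argument gives $b_2(n)\ge\lfloor n/2\rfloor$~\cite{BF}, and Radhakrishnan, Sen and Vishwanathan~\cite{RSV} showed that equality holds for infinitely many even $n$. Later work left two possible values for even $n$ and settled odd $n$.

\begin{theorem}[Buchanan et al.~\cite{B23}]\label{thm:range}
For $n\ge2$, we have $\lceil n/2\rceil\le b_2(n)\le\lceil n/2\rceil+1$.
\end{theorem}

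\begin{theorem}[Buchanan et al.~\cite{B26}; Leader and Tan~\cite{LT}]\label{thm:odd}
For $k\ge1$, we have $b_2(2k+1)=k+1$.
\end{theorem}

An odd cover of $K_{2k}$ by $k$ bicliques is called \emph{perfect}. Such covers were found for $k\equiv0\pmod4$ in~\cite{B23}, for $k\equiv9\pmod{12}$ in~\cite{B26}, and for $2k=3^s-1$ in~\cite{B26,LT}. Buchanan et al.~\cite{B23} conjectured that there are none when $k\equiv2,3\pmod4$, and ruled out $k=5$ by computer. The full answer was obtained recently.

\begin{theorem}[Huang, Yang and Chen~\cite{HYC}]\label{thm:perfect}
For $k\ge1$, a perfect odd cover of $K_{2k}$ exists if and only if $k\equiv0,1\pmod4$ and $k\ne5$.
\end{theorem}

In this paper, we give a simpler proof of Theorem~\ref{thm:perfect}, which uses none of the results above. It has two ingredients.

The first is a block construction, see Subsection~\ref{sec:construction}. Buchanan et al.~\cite{B26} used a matrix with three diagonal blocks of the same order $m$. In~\cite{HYC}, rows and columns are deleted from it, which in effect gives the orders $m-d,m,m$. This requires a case analysis on pairs of rows, three residue classes of $k$, and a separate construction for $k=13$. We check directly that the three orders can be chosen independently, and take $3,3,k-6$. The lemma that supplies the blocks also settles $k\equiv0\pmod4$.

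The second, and the main new point, is a double count, see Subsection~\ref{sec:count}. In a perfect odd cover, parts of different bicliques have odd intersections. From this we write an even number as a sum of $\binom k2$ odd numbers. This replaces the quadratic form and the two Gauss sum evaluations of~\cite{HYC}. The odd intersections also exclude $k=5$ without a computer.

For completeness, Section~\ref{sec:values} proves the other two results of~\cite{HYC}, again without quoting earlier theorems.

\begin{theorem}[Huang, Yang and Chen~\cite{HYC}]\label{thm:b2}
For $n\ge2$,
\[
b_2(n)=\begin{cases}
n/2+1,& \text{if } n\equiv4,6\pmod 8\text{ or }n=10,\\
\lceil n/2\rceil,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

A \emph{complete $3$-partite $3$-graph} $(X,Y,Z)$ consists of the triples that meet each of three disjoint sets $X,Y,Z$. Let $b_3(n)$ be the least number of these that cover every triple of an $n$-set an odd number of times. Leader and Tan~\cite{LT} determined $b_3(n)$ for even $n$ and for some odd $n$, and asked about the remaining values.

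\begin{theorem}[Huang, Yang and Chen~\cite{HYC}]\label{thm:b3}
For $n\ge2$, we have $b_3(n+1)=b_2(n)$.
\end{theorem}

\section{The pairs construction}

As in~\cite{B26,HYC}, our covers come from the pairs construction of Radhakrishnan, Sen and Vishwanathan~\cite{RSV}. Two rows of a matrix with entries in $\{0,1,-1\}$ \emph{overlap} in a column if both are nonzero there. They are \emph{opposite} in that column if their entries have product $-1$.

\begin{definition}
A square matrix with entries in $\{0,1,-1\}$ is \emph{admissible} if every row has an odd number of nonzero entries, and any two distinct rows overlap in an even number of columns and are opposite in an odd number of columns.
\end{definition}

\begin{lemma}[\cite{RSV,B26}]\label{lem:pairs}
If there is an admissible matrix $S=(s_{ij})$ of order $k$, then $K_{2k}$ has a perfect odd cover.
\end{lemma}

\begin{proof}
Take the vertices $(i,\varepsilon)$ with $1\le i\le k$ and $\varepsilon=\pm1$. For $1\le j\le k$, put
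\[
X_j=\{(i,\varepsilon):\varepsilon s_{ij}=1\},\qquad
Y_j=\{(i,\varepsilon):\varepsilon s_{ij}=-1\}.
\]
The biclique $(X_j,Y_j)$ covers the edge joining $(i,\varepsilon)$ and $(l,\delta)$ exactly when $s_{ij}s_{lj}=-\varepsilon\delta$. If $i=l$, then $\delta=-\varepsilon$, and such $j$ are the nonzero positions of row $i$. If $i\ne l$, they are either the columns where rows $i$ and $l$ are opposite, or the remaining columns where these rows overlap. In each case their number is odd.
\end{proof}

\section{Proof of Theorem~\ref{thm:perfect}}

\subsection{A block construction}\label{sec:construction}

Skew-symmetric sign matrices were used for odd covers in~\cite{RSV,B23,B26}. All we need from them is the following.

\begin{lemma}\label{lem:skew}
For every positive $m\equiv0,3\pmod4$, there is a matrix $C_m=(c_{ij})$ of order $m$, with zero diagonal and all other entries $\pm1$, such that
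\begin{enumerate}
\item[\rm(a)] every row has an odd number of entries $-1$;
\item[\rm(b)] any two distinct rows are opposite in an odd number of columns.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\equiv3\pmod4$ and $i\ne j$, let $c_{ij}=-1$ if $j-i$ is congruent to one of $1,\dots,(m-1)/2$ modulo $m$, and let $c_{ij}=1$ otherwise. For $m\equiv0\pmod4$, border $C_{m-1}$ with a column of $1$'s and a row of $-1$'s, with $0$ in the corner. In both cases $C_m$ is skew-symmetric and satisfies (a).

By (a), the nonzero entries of each row have product $-1$. So for $i\ne l$,
\[
\prod_{j\ne i,l}c_{ij}c_{lj}=\frac{(-1)(-1)}{c_{il}c_{li}}=-1,
\]
which is (b).
\end{proof}

\begin{corollary}\label{cor:exist}
If $k\equiv0,1\pmod4$ and $k\ne5$, then $K_{2k}$ has a perfect odd cover.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pairs}, we need an admissible matrix of order $k$. For $k=1$, take $(1)$. For $k\equiv0\pmod4$, take $C_k$: each row has $k-1$ nonzero entries, two rows overlap in $k-2$ columns, and (b) holds.

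For $k\equiv1\pmod4$ with $k\ge9$, take
\[
S=\begin{pmatrix}
C_3&J&O\\
O&C_3&J\\
J&O&C_{k-6}
\end{pmatrix},
\]
where $J$ and $O$ are all-one and zero blocks of the appropriate sizes. The three diagonal blocks have orders congruent to $3$ modulo $4$.

Consider a row block, with diagonal block $C_p$ and all-one block of width $q$. Each of its rows has $p-1+q$ nonzero entries, an odd number. Two of its rows overlap in $p-2+q$ columns, an even number. They can be opposite only within $C_p$, so (b) applies.

Two rows from different row blocks overlap within just one column block. There one of them is all-one and the other is a row of some $C_p$. So they overlap in $p-1$ columns, an even number, and by (a) they are opposite in an odd number of columns. Hence $S$ is admissible.
\end{proof}

\subsection{A double count}\label{sec:count}

Restrictions on the parts of a perfect odd cover go back to Buchanan et al.~\cite[Subsection~4.2]{B26}. We claim no novelty for the next lemma, or for the restriction on $|X_1|$ modulo $4$ used below. The proof of the lemma just reverses the order of the factors in the usual rank argument.

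\begin{lemma}\label{lem:odd}
Let $n\ge2$ be even, and let $(X_1,Y_1),\dots,(X_k,Y_k)$ be an odd cover of $K_n$. Then $2k\ge n$. If $2k=n$, then every part has odd size, and any two parts of different bicliques have an intersection of odd size.
\end{lemma}

\begin{proof}
Work over $\F_2$. Let $M$ be the $n\times2k$ matrix whose columns are the characteristic vectors of $X_1,Y_1,\dots,X_k,Y_k$. Let $N$ be obtained from $M$ by swapping the two columns of each biclique. The odd cover condition says that $MN^\T=I+J$. As $n$ is even, $(I+J)^2=I$, and so
\[
M\cdot N^\T(I+J)=I .
\]
Thus $2k\ge n$. If $2k=n$, then $M$ is square, and therefore also $N^\T(I+J)\cdot M=I$. Entry by entry, this says that for parts $P$ and $Q$, the number
\[
|P\cap Q|+|P|\,|Q|
\]
is odd exactly when $P$ and $Q$ are the two sides of one biclique. Those two sides are disjoint, so both have odd size. For parts of different bicliques we then get $|P\cap Q|\equiv|P|\,|Q|\equiv1\pmod 2$.
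\end{proof}

\begin{theorem}\label{thm:obstruction}
If $K_{2k}$ has a perfect odd cover, then $\binom k2$ is even and $k\ne5$.
\end{theorem}

\begin{proof}
Let the cover be $(X_1,Y_1),\dots,(X_k,Y_k)$, on the vertex set $\{1,\dots,2k\}$. Let $t(u,v)$ be the number of indices $i$ with $u\in X_i$ and $v\in Y_i$.

Count the quadruples $(i,j,u,v)$ with $u\in X_i\cap Y_j$ and $v\in X_j\cap Y_i$. Each has $i\ne j$ and $u\ne v$, since $X_i\cap Y_i=\emptyset$. Grouping them by $(i,j)$ and by $(u,v)$, and dividing by $2$, we obtain
\begin{equation}\label{eq:count}
\sum_{i<j}|X_i\cap Y_j|\,|X_j\cap Y_i|=\sum_{u<v}t(u,v)\,t(v,u).
\end{equation}
By Lemma~\ref{lem:odd}, all $\binom k2$ terms on the left are odd. Every term on the right is even, because $t(u,v)+t(v,u)$ is the number of bicliques covering $uv$, which is odd. Hence $\binom k2$ is even.

Now suppose that $k=5$. Counting the edges inside $X_1$ with their multiplicities in the cover, we get from Lemma~\ref{lem:odd} that
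\[
\binom{|X_1|}{2}\equiv\sum_{j=2}^5|X_1\cap X_j|\,|X_1\cap Y_j|\equiv4\equiv0\pmod2 .
\]
So $|X_1|\ne3$. Also $|X_1|\ne1$, since $X_1$ meets both $X_2$ and $Y_2$. As $|X_1|$ is odd, $|X_1|\ge5$, and likewise $|Y_1|\ge5$. Thus $X_1$ and $Y_1$ partition the ten vertices. But then $|X_2|=|X_2\cap X_1|+|X_2\cap Y_1|$ is a sum of two odd numbers, contrary to $|X_2|$ being odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
The number $\binom k2$ is even exactly when $k\equiv0,1\pmod4$. So Theorem~\ref{thm:obstruction} gives necessity, and Corollary~\ref{cor:exist} gives sufficiency.
\end{proof}

\section{Proofs of Theorems~\ref{thm:b2} and~\ref{thm:b3}}\label{sec:values}

The cover in the first proof is that of~\cite{B26}. The second proof is the argument of~\cite{HYC}, with the lower bound taken from~\cite{LT}.

\begin{proof}[Proof of Theorem~\ref{thm:b2}]
Let $k\ge1$. On the vertices $z,u_1,\dots,u_k,w_1,\dots,w_k$, take the biclique $(\{u_1,\dots,u_k\},\{w_1,\dots,w_k\})$ together with
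\[
\bigl(\{u_i,w_i\},\ \{z\}\cup\{u_j:j>i\}\cup\{w_j:j<i\}\bigr),\qquad 1\le i\le k.
\]
The edges $u_iw_j$ with $i>j$ are covered three times, and all other edges once. Deleting a vertex preserves an odd cover, so with Lemma~\ref{lem:odd} we have
\[
k\le b_2(2k)\le b_2(2k+1)\le k+1 .
\]
Theorem~\ref{thm:perfect} now gives the value of $b_2(2k)$.

Suppose that $K_{2k+1}$ has an odd cover by $k$ bicliques, one of which is $(X,Y)$. Deleting any vertex $v$ leaves a perfect odd cover, so $|X\setminus\{v\}|$ and $|Y\setminus\{v\}|$ are odd by Lemma~\ref{lem:odd}. In particular, $X$ and $Y$ are nonempty. Choosing $v\in X$ shows that $|X|$ is even, while choosing $v\in Y$ shows that it is odd. This contradiction gives $b_2(2k+1)=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b3}]
Let $|V|=n$ and $z\notin V$. Given an odd cover of the triples of $V\cup\{z\}$, keep the members that contain $z$, and remove from each the part containing $z$. The resulting bicliques cover an edge $uv$ as often as the triple $\{u,v,z\}$ was covered. Hence $b_2(n)\le b_3(n+1)$.

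Conversely, take an odd cover $(X_i,Y_i)$ of the complete graph on $V$, and let $Z_i$ be the complement of $X_i\cup Y_i$ in $V\cup\{z\}$. The $3$-graphs $(X_i,Y_i,Z_i)$ cover a triple $\{u,v,z\}$ as often as the bicliques cover $uv$. A triple $T\subseteq V$ belongs to $(X_i,Y_i,Z_i)$ exactly when $|T\cap X_i|\,|T\cap Y_i|$ is odd. The sum of these products over $i$ counts the three edges inside $T$, each an odd number of times, so it is odd. Thus every triple is covered an odd number of times, and $b_3(n+1)\le b_2(n)$.
\end{proof}

\end{document}
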